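\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definitiontemp}[thm]{Definition}
\newenvironment{defn}{\begin{definitiontemp}\normalfont}{\end{definitiontemp}}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep
{\it Proof.}]}{\end{trivlist}}
\newcommand{\qed}{\hbox to 0pt{}\nobreak\hfill\rule{2mm}{2mm}}

\newcommand{\set}[2]{\ensuremath{ \{ #1 : #2 \} }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\SA}{\sigma(\boldsymbol{\Sigma}^1_1)}
\newcommand{\Stwo}{\boldsymbol{\Sigma}^1_2}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\def\phi{\varphi}

\begin{document}

\title{Borel Fields without\\Borel Algebraic Closures}
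\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, in every characteristic, a Borel field which has no Borel
embedding into any algebraically closed Borel field. This answers a question
of Montalb\'an and Nies. As an abstract field, the example is a field of
rational functions, and the conclusion persists when the larger field is
only required to have an analytic presentation. The proof applies Baire
category to the choices among conjugate roots which any such extension
would provide. More generally, we turn each problem of extending a Borel
linear functional over a finite prime field into an equivalent problem of
finding a Borel algebraic closure. Finally, we use this to show that having
a Borel algebraic closure is a $\Stwo$-complete property of Borel fields.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By a theorem of Rabin \cite{R60}, every computable field embeds computably
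into a computable algebraically closed field. For structures of size
continuum, a natural substitute for computability is to require the domain
to be a standard Borel space and the operations to be Borel. Montalb\'an
and Nies asked in \cite[Question 2.8]{MN13} whether Rabin's theorem survives
this substitution: does every Borel field have a Borel algebraically closed
extension? The question was posed again by Jialiang He in the problem list
\cite{OP26} of August 2026, and we know of no earlier answer.

Two earlier results suggest caution. L\"auchli \cite{L62} showed that the
existence of algebraic closures depends on some form of choice, and Hjorth
and Nies \cite{HN11} showed that a consistent Borel theory need not have a
Borel model. Neither result decides the question. The first concerns
permutation models of set theory, whereas a Borel field carries a Borel
linear order of its domain, so that one can always choose from its finite
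subsets. The second concerns a theory built for the purpose. On the
positive side, it is folklore that rational function fields on a Borel set
of variables do have Borel algebraic closures.

Here we show that the answer is negative. The counterexample in Theorem
\ref{thm:main} is abstractly isomorphic to $\Q(t_i:i<2^{\aleph_0})$. It has a
Borel transcendence basis, yet no Borel extension of it contains square roots
of all the elements of that basis. There are similar examples in every
positive characteristic. They all come from Theorem \ref{thm:transfer},
which attaches a Borel field to each Borel linear functional $\phi$ on a Borel
subspace of a Borel $\Fp$-vector space. The field has a Borel algebraic
closure exactly when $\phi$ has a Borel linear extension to the whole space.
Since this is an equivalence, it also determines the difficulty of recognizing
the fields with Borel algebraic closures: by Theorem \ref{thm:complete},
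that problem is $\Stwo$-complete.

Our use of Baire category has a precedent in the work of Miller \cite{M19}. There an algebraic
field is regarded as a point in a topological space recording a sequence of
decisions about roots. Independent square roots supply independent
decisions, and Baire category then shows that in a typical field, the
choices among conjugates can be made effectively
(see \cite[Thm.\ 3.3 and \S 6]{M19}). We use independent radicals and Baire
category in the opposite direction. We index the radicals by the points of an
uncountable space, and prescribe certain of their products. An algebraically
closed extension must settle all the remaining choices among conjugates.
If it is Borel, category forces those choices to be locally coherent, and
following them around a loop recovers a value of the functional.

Two ideas in the proof are borrowed. The space containing the loop consists of
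measurable step functions modulo constants, a device going back to Hartman
and Mycielski \cite{HM58}. Also, the principle that Borel cocycles on Polish
groups behave like continuous ones is classical (see \cite{B71,M76}). We prove
the version needed here, since we require it uniformly in a parameter.

\section{Known Results on Borel Structures}
\label{sec:background}

We begin with the definitions and the facts to be used later. The first
part of the following definition is the one used in \cite{OP26}.

\begin{defn}
\label{defn:Borel}
A \emph{Borel field} is a standard Borel space with Borel operations making
it a field. Borel groups and Borel $\Fp$-vector spaces are defined likewise.
A \emph{Borel extension} of a Borel field $F$ is a Borel field $K$ together
with a Borel field embedding $\iota:F\to K$. It is a \emph{Borel algebraic
closure} if $K$ is algebraically closed and algebraic over $\iota(F)$.

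An \emph{analytic extension} of $F$ is a field embedding $\iota:F\to K$,
together with a standard Borel space $Y$ and a surjection $\pi:Y\to K$, such
that the preimages in $Y^3$ of the graphs of addition and multiplication are
analytic, and so is $\set{(f,y)}{\iota(f)=\pi(y)}$.
\end{defn}

Some authors allow a Borel structure to be a quotient by a Borel congruence.
Extensions of that kind are analytic extensions, so our counterexample will
serve under either convention.

We write $\SA$ for the $\sigma$-algebra generated by the analytic sets. If
$g$ is $\SA$-measurable and $h$ is Borel, then $g\circ h$ is $\SA$-measurable.
On a Polish space, every $\SA$-measurable function is Baire measurable. The
following facts all appear in \cite{K95}.
\begin{itemize}
\item
A Borel relation with nonempty countable sections has a Borel selector
(Lusin--Novikov, 18.10). An analytic relation with nonempty sections has a
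$\SA$-measurable selector (Jankov--von Neumann, 18.1).
\item
Finitely many pairwise disjoint analytic sets can be separated by pairwise
disjoint Borel sets (Lusin, 14.7).
\item
Let $A\subseteq X\times Y$, with $X$ and $Y$ Polish, and let $O\subseteq Y$
be open. The set of $x$ for which the section $A_x$ is comeager in $O$ is
Borel if $A$ is Borel (16.1), and has the Baire property if $A$ does. If $A$
is comeager, then so are comeager-many of its sections (Kuratowski--Ulam, 8.41).
\item
A Baire measurable homomorphism between Polish groups is continuous
(Pettis, 9.10).
\end{itemize}

Throughout the article, $p$ is a prime and $k$ is a countable field containing
a primitive $p$-th root of unity $\zeta$. The main case is $k=\Q$, $p=2$,
$\zeta=-1$. If $A$ is a Borel abelian group and $X$ is a standard Borel
space, then $A^{(X)}$ denotes the Borel group of finitely supported functions
from $X$ to $A$. For any function $\beta$ between abelian groups, we put
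$$\delta\beta(x,y)=\beta(x)+\beta(y)-\beta(x+y).$$

The next lemma is folklore. Its proof is an instance of the construction of
Ehrenfeucht and Mostowski \cite{EM56}.

\begin{lemma}
\label{lemma:Omega}
For each standard Borel space $X$, the rational function field
$F_0=k(a_x:x\in X)$ is a Borel subfield of a Borel field $\Omega$ which is an
algebraic closure of it. There is a Borel map $x\mapsto a_x^{1/p}\in\Omega$
choosing a $p$-th root of each $a_x$.
\end{lemma}
\begin{pf}
For a linear order $J$, order the group $\Q^{(J)}$ lexicographically. The Hahn
series field over $\overline{k}$ with this value group is algebraically closed
\cite{M39}. Let $a_j$ be the monomial whose exponent is the $j$-th basis
vector, let $a_j^{1/p}$ have $\frac1p$ times that exponent, and let $\Omega_J$
be the algebraic closure of $k(a_j:j\in J)$ within the Hahn field. Embeddings
of linear orders induce embeddings of these fields, functorially.

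Give $X$ a Borel linear order and set $\Omega=\Omega_X$. The $a_x$ are
algebraically independent, so $\Omega_J\cap\Omega_{J'}=\Omega_{J\cap J'}$ for
$J,J'\subseteq X$. Hence each element of $\Omega$ lies in $\Omega_J$ for a least
finite $J$. Represent it by the pair $(J,z)$, where $z$ is the corresponding
element of the countable field $\Omega_{\{1,\ldots,|J|\}}$. These pairs form a
standard Borel space. The sum and product of $(J,z)$ and $(J',z')$ are
determined, as elements over $J\cup J'$, by $z$, $z'$, and the way $J$ and $J'$
are interleaved, so the operations are Borel. Membership in $F_0$ depends only
on $z$, and $x\mapsto a_x^{1/p}$ is plainly Borel.
\qed\end{pf}

\section{Twisted Radical Extensions}
\label{sec:twist}

Fix $X$, $F_0$ and $\Omega$ as in Lemma \ref{lemma:Omega}. For
$r\in\Fp^{(X)}$, let $\hat r(x)\in\{0,\ldots,p-1\}$ represent $r(x)$, and put
$$m_r=\prod_{x}\bigl(a_x^{1/p}\bigr)^{\hat r(x)},\qquad
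u(r,s)=\frac{m_rm_s}{m_{r+s}}.$$
Each $u(r,s)$ is a monomial in the $a_x$, and so lies in $F_0$. The elements
$m_r$ are linearly independent over $F_0$, since their exponents lie in distinct
cosets of $\Z^{(X)}$. We will adjoin some of them to $F_0$, altering their
multiplication table by roots of unity.

\begin{defn}
\label{defn:twist}
Let $R$ be a Borel subspace of $\Fp^{(X)}$. A \emph{twist} on $R$ is a Borel
function $c:R\times R\to\Fp$ such that $c=\delta g$ for some function
$g:R\to\Fp$ with $g(0)=0$. (We do not require $g$ to be Borel.) For such a $c$,
let $F_c$ be the $F_0$-vector space $F_0^{(R)}$, with basis $\set{b_r}{r\in R}$
and with the $F_0$-bilinear multiplication
$$b_r\cdot b_s=\zeta^{c(r,s)}\,u(r,s)\,b_{r+s}.$$
We identify $F_0$ with $F_0b_0$.
\end{defn}

\begin{lemma}
\label{lemma:field}
$F_c$ is a Borel field, with Borel transcendence basis $\set{a_x}{x\in X}$
over $k$. As an abstract field, it is a purely transcendental extension of $k$.
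\end{lemma}
\begin{pf}
The operations are Borel because $c$ is. If $c=\delta g$, then the
$F_0$-linear map
\begin{equation}
\label{eq:embed}
b_r\mapsto\zeta^{g(r)}m_r
\end{equation}
is injective and respects multiplication. Its image is a subring of $\Omega$
containing $F_0$ and algebraic over it, hence a field. This field is generated
over $k$ by the monomials with exponents in the group
$$\set{\alpha\in\tfrac1p\Z^{(X)}}{(p\alpha\bmod p)\in R}.$$
That group is free abelian, being a subgroup of a free abelian group, and
the monomials corresponding to a basis of it are algebraically independent
generators of the field.
\qed\end{pf}

So the twist has no effect on the isomorphism type of $F_c$. It does affect
the Borel extensions of $F_c$, and we can say exactly how.

\begin{prop}
\label{prop:twist}
For a twist $c$, the following are equivalent.
\begin{enumerate}
\item[(1)] $F_c$ has a Borel algebraic closure.
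\item[(2)] $F_c$ has a Borel extension in which every $a_x$ has a $p$-th root.
\item[(3)] $c=\delta h$ for some Borel function $h:R\to\Fp$.
\end{enumerate}
Moreover, if $F_c$ has an analytic extension in which every $a_x$ has a
$p$-th root, then $c=\delta h$ for some $\SA$-measurable $h$.
\end{prop}
\begin{pf}
If (3) holds, then the map (\ref{eq:embed}), with $h$ in place of $g$, is a
Borel embedding into $\Omega$, giving (1). Clearly (1) implies (2).

Now let $\iota:F_c\to K$ be any embedding, and suppose that we have chosen
$\rho_x\in K$ with $\rho_x^p=\iota(a_x)$ for every $x$. Put
$\rho_r=\prod_x\rho_x^{\hat r(x)}$. By (\ref{eq:embed}) we have
$b_r^p=\prod_x a_x^{\hat r(x)}$, so $\iota(b_r)$ and $\rho_r$ have the same
$p$-th power. Hence there is a unique $h(r)\in\Fp$ with
$$\iota(b_r)=\iota(\zeta)^{h(r)}\rho_r.$$
Since $\rho_r\rho_s=\iota(u(r,s))\rho_{r+s}$, comparison with Definition
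\ref{defn:twist} gives $c=\delta h$. Under (2), the Lusin--Novikov Theorem lets
us make $x\mapsto\rho_x$ Borel, and then $h$ is Borel. This proves (3).

For an analytic extension with presentation $\pi:Y\to K$, the relation
$\pi(y)^p=\iota(a_x)$ is analytic. Let $x\mapsto y_x$ be a $\SA$-measurable
selector for it, and take $\rho_x=\pi(y_x)$. For $n\in\omega$ and $j\in\Fp$,
let $A_{n,j}$ be the set of tuples $(r,y_1,\ldots,y_n)$ such that $r\in R$ has
support $\{x_1<\cdots<x_n\}$ and
$$\iota(\zeta^{-j}b_r)=\prod_{i\leq n}\pi(y_i)^{\hat r(x_i)}.$$
For fixed $n$, these sets are analytic and pairwise disjoint, so they can be
separated by Borel sets $B_{n,j}$. Then $h(r)=j$ just if
$(r,y_{x_1},\ldots,y_{x_n})\in B_{n,j}$, and so $h$ is $\SA$-measurable.
\qed\end{pf}

Notice where the difficulty in a counterexample must lie. A $p$-th root of each
individual $a_x$ can be chosen in any Borel extension which contains one. We
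need the relations imposed by $R$ and $c$ to be so arranged that the outcome of
any such choice reveals information which no Borel function possesses.

\section{Category for Cocycles}
\label{sec:category}

Let $\mu$ be Lebesgue measure on $[0,1]$, and let $L$ be the $\Fp$-vector space
of measurable functions $[0,1]\to\Fp$, modulo null sets. It is a Polish group
under the metric $\mu\set{t}{f(t)\neq f'(t)}$. We identify $\Fp$ with the
constant functions, and define
$$P=L/\Fp.$$
This is again a Polish group. We write $\|x\|$ for the least measure of the
support of a representative of $x\in P$, and $B(z,\varepsilon)$ for the ball
$\set{x}{\|x-z\|<\varepsilon}$.

Fix a Borel linear order on the measure algebra of $[0,1]$. Call a measurable
function on $[0,1]$ with finite range \emph{normalized} if it is zero on the
first, in this order, of its level sets of positive measure. Adding a constant
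does not change the level sets, so each $x\in P$ has exactly one normalized
representative $\tau(x)\in L$. The map $\tau$ is Borel, and
$$\kappa=\delta\tau$$
takes its values in the constants $\Fp$.

\begin{defn}
\label{defn:cocycle}
A \emph{cocycle} is a $\SA$-measurable function $\gamma:P\times P\to\Fp$ such
that, for all $x,y,z\in P$,
\begin{equation}
\label{eq:cocycle}
\gamma(x,y)+\gamma(x+y,z)=\gamma(y,z)+\gamma(x,y+z).
\end{equation}
A \emph{local trivialization} of $\gamma$ is a Baire measurable function
$\beta:N\to\Fp$, on an open neighborhood $N$ of $0$, such that
$\gamma(x,y)=\delta\beta(x,y)$ whenever $x$, $y$ and $x+y$ lie in $N$.
\end{defn}

For example, $\kappa$ is a cocycle, and so is $\delta\beta$ for each
$\SA$-measurable $\beta:P\to\Fp$. We will say that a function is
\emph{generically constant} on an open set if it is constant on a comeager
subset of that set.

\begin{lemma}
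\label{lemma:local}
Every cocycle $\gamma$ has a local trivialization. Specifically, suppose that
$\gamma$ is generically constant on
$B(z_0,4\varepsilon)\times B(y_0,4\varepsilon)$. Then for each
$x\in B(0,\varepsilon)$, the function $\gamma(x,\cdot)$ is generically constant
on $B(z_0,2\varepsilon)$, and its generic value $\beta(x)$ defines a local
trivialization on $B(0,\varepsilon)$. Any two local trivializations of $\gamma$
agree on a neighborhood of $0$.
\end{lemma}
\begin{pf}
Such $z_0$, $y_0$ and $\varepsilon$ exist, because $\gamma$ is Baire measurable
and takes finitely many values. Put $O=B(z_0,2\varepsilon)$ and
$O^*=B(z_0+y_0,2\varepsilon)$, and fix $x\in B(0,\varepsilon)$. The maps
$(z,w)\mapsto(z,w-z)$ and $(z,w)\mapsto(x+z,w-z)$ are homeomorphisms of
$P\times P$, and both send $O\times O^*$ into the set on which $\gamma$ is
generically constant. So $\gamma(z,w-z)=\gamma(x+z,w-z)$ for comeager-many
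$(z,w)\in O\times O^*$. Applying (\ref{eq:cocycle}) to $(x,z,w-z)$, we obtain
$$\gamma(x,z)=\gamma(x,w)$$
for all those pairs. By the Kuratowski--Ulam Theorem, some single $w$ satisfies
this for comeager-many $z\in O$. Thus $\beta(x)$ is well defined, and $\beta$ is
Baire measurable by the facts in Section \ref{sec:background}.

Suppose that $x$, $y$ and $x+y$ lie in $B(0,\varepsilon)$. For comeager-many
$z\in B(z_0,\varepsilon)$ we have $\gamma(y,z)=\beta(y)$,
$\gamma(x,y+z)=\beta(x)$ and $\gamma(x+y,z)=\beta(x+y)$. For any such $z$,
equation (\ref{eq:cocycle}) reads $\gamma(x,y)=\delta\beta(x,y)$.

Finally, let $\eta$ be the difference of two local trivializations. On some
open neighborhood $N$ of $0$, it is Baire measurable and satisfies
$\delta\eta=0$. It is constant on a comeager subset $C$ of some nonempty open
subset of $N$. For every sufficiently small $x$, there is a $z\in C$ with
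$x+z\in C$, and then $\eta(x)=\eta(x+z)-\eta(z)=0$.
\qed\end{pf}

The indicator functions of the intervals $[0,t]$ form a path in $L$ from $0$
to $1$, and hence a loop in $P$. We now measure the failure of a local
trivialization to extend around this loop. For $n\in\omega$, let
$e_1,\ldots,e_{2^n}\in P$ be the classes of the indicator functions of the
dyadic intervals of length $2^{-n}$, from left to right, and let
$s_j=e_1+\cdots+e_j$. Thus $s_0=s_{2^n}=0$. If $\beta$ is a local
trivialization of $\gamma$, then for all large $n$ we may define
$$H_n(\gamma,\beta)=\sum_{j=1}^{2^n}\bigl(\gamma(s_{j-1},e_j)-\beta(e_j)\bigr).$$

\begin{lemma}
\label{lemma:hol}
The sequence $H_n(\gamma,\beta)$ is eventually constant, and its eventual value
$\hol(\gamma)$ does not depend on $\beta$. Moreover:
\begin{enumerate}
\item[(a)] $\hol$ is $\Fp$-linear;
\item[(b)] $\hol(\delta\beta)=0$ for every $\SA$-measurable $\beta:P\to\Fp$;
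\item[(c)] $\hol(\kappa)=1$;
\item[(d)] if $\set{\gamma_v}{v\in V}$ is a family of cocycles indexed by a
Polish space, and $(v,x,y)\mapsto\gamma_v(x,y)$ is Borel (respectively,
$\SA$-measurable), then $v\mapsto\hol(\gamma_v)$ is Borel (respectively, Baire
measurable).
\end{enumerate}
\end{lemma}
\begin{pf}
In passing from $n$ to $n+1$, a step $e$ beginning at $s$ is replaced by two
steps $e'$ and $e''$ with $e'+e''=e$. When $n$ is large, we have
\begin{align*}
\gamma(s,e')+\gamma(s+e',e'')&=\gamma(s,e)+\gamma(e',e''),\\
\beta(e')+\beta(e'')&=\beta(e)+\gamma(e',e''),
\end{align*}
and subtracting shows that $H_{n+1}=H_n$. Since $\|e_j\|\leq2^{-n}$,
independence of $\beta$ follows from the last statement of Lemma
\ref{lemma:local}. Part (a) holds because $H_n$ is linear in the pair
$(\gamma,\beta)$.

For any function $\beta$ defined on all of $P$, the sum
$\sum_j\delta\beta(s_{j-1},e_j)$ telescopes to $\sum_j\beta(e_j)$. This proves
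(b). For (c), let $\lambda(x)$ be the unique representative of
$x\in B(0,\frac14)$ whose support has measure $<\frac14$. Where it is defined,
$\delta\lambda(x,y)$ is a constant function vanishing on a set of positive
measure, and so it is zero. Therefore $\tau-\lambda$, which takes its values in
the constants, is a local trivialization of $\kappa$. Telescoping again, we get
$$H_n(\kappa,\tau-\lambda)=\sum_j\tau(e_j)-\sum_j\bigl(\tau(e_j)-\lambda(e_j)\bigr)
=\sum_j\lambda(e_j)=1$$
for large $n$, since the $\lambda(e_j)$ are the indicator functions of the
dyadic intervals.

For (d), list the triples $(z_0,y_0,\varepsilon)$ with $z_0$ and $y_0$ in a fixed
countable dense set and with $\varepsilon>0$ rational. Assign to $v$ the first
triple satisfying the hypothesis of Lemma \ref{lemma:local} for $\gamma_v$, and
let $\beta_v$ be the resulting local trivialization. The triple is determined by
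category quantifiers over $(x,y)$. Given the triple, each value $\beta_v(e_j)$
is determined by a category quantifier applied to
$(v,z)\mapsto\gamma_v(e_j,z)$. So these depend on $v$ in a Borel (respectively,
Baire measurable) way, as does each value $\gamma_v(s_{j-1},e_j)$. The same is
then true of the limit $\hol(\gamma_v)$.
\qed\end{pf}

\section{Fields from Linear Functionals}
\label{sec:transfer}

We now combine the two preceding sections. The twist will be constructed from
$V$-valued step functions, so that each vector in $V$ supplies its own copy of
the loop in $P$.

\begin{thm}
\label{thm:transfer}
Let $V\neq0$ be a Borel $\Fp$-vector space, $V_0$ a Borel subspace, and
$\phi:V_0\to\Fp$ a Borel linear functional. There is a Borel field $F$,
abstractly isomorphic to $k(t_i:i<2^{\aleph_0})$, with a Borel transcendence
basis over $k$, for which the following are equivalent.
\begin{enumerate}
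\item[(1)] $\phi$ extends to a Borel linear functional on $V$.
\item[(2)] $F$ has a Borel algebraic closure.
\item[(3)] $F$ has an algebraically closed Borel extension.
\item[(4)] $F$ has a Borel extension in which every element of the basis has a
$p$-th root.
\end{enumerate}
Moreover, fix any Polish topology on $V$ generating its Borel sets. If $F$ has an
analytic extension in which every element of the basis has a $p$-th root, then
$\phi$ extends to a Baire measurable linear functional on $V$.
\end{thm}
\begin{pf}
Let $S$ be the space of measurable functions $[0,1]\to V$ with finite range,
modulo null sets. The \emph{values} of such a function will mean those taken on
sets of positive measure. Coding each function by the finite list of its values
and their level sets makes $S$ a Borel vector space. Let $\nu(f)\in V$ be the
value of $f$ on its first level set, in the order fixed in Section
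\ref{sec:category}. Our index set is the set of normalized functions,
$$X=\set{f\in S}{\nu(f)=0},$$
which has size continuum. Write $[f]\in\Fp^{(X)}$ for the basis vector indexed by
$f\in X$, and let $\Lambda:\Fp^{(X)}\to S$ be the Borel linear map with
$\Lambda[f]=f$. We define two Borel subspaces $R_0\subseteq R$ of $\Fp^{(X)}$:
\begin{align*}
R_0&=\set{r}{\Lambda r\text{~is constant}},\\
R&=\set{r}{\text{all values of $\Lambda r$ lie in a single coset of~}V_0}.
\end{align*}
For $r,s\in R$, the three vectors $\nu(\Lambda r)$, $\nu(\Lambda s)$ and
$\nu(\Lambda(r+s))$ lie in cosets of $V_0$, the third coset being the sum of the
first two. So we may define a Borel function
$$c(r,s)=\phi\bigl(\nu(\Lambda r)+\nu(\Lambda s)-\nu(\Lambda(r+s))\bigr).$$
Let $\psi:V\to\Fp$ be any linear extension of $\phi$, Borel or not, and put
$g(r)=\psi(\nu(\Lambda r))$ for $r\in R$. Then $g(0)=0$ and $c=\delta g$, so $c$
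is a twist. We take $F=F_c$. Lemma \ref{lemma:field} gives its isomorphism type
and its transcendence basis.

If (1) holds, then $\psi$ can be chosen Borel, making $g$ Borel, and (2) follows
from Proposition \ref{prop:twist}. Clearly (2) implies (3), and (3) implies (4).
For the remaining statements, Proposition \ref{prop:twist} gives a function
$h:R\to\Fp$ with $\delta h=c$, which is Borel under (4), and $\SA$-measurable
in the case of an analytic extension. The difference $\ell=h-g$ is additive on
$R$, hence linear. Also $g$ is linear on $R_0$, where $\nu(\Lambda r)$ is simply
the constant value of $\Lambda r$. Therefore $h$ is linear on $R_0$.

For $x\in P$ and $v\in V$, the function $\tau(x)v\in S$ is normalized: either it is
zero, or it has the same level sets as $\tau(x)$. Write $[x,v]$ for the basis
vector $[\tau(x)v]$, and put
$$r_v(x,y)=[x,v]+[y,v]-[x+y,v].$$
Then $\Lambda r_v(x,y)$ is the constant $\kappa(x,y)v$, so $r_v(x,y)\in R_0$. The
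function $r_v$ satisfies equation (\ref{eq:cocycle}) in $R_0$, and $h$ is linear
there. Hence
$$\gamma_v(x,y)=h(r_v(x,y))$$
is a cocycle, and we may define
$$\theta(v)=\hol(\gamma_v).$$
By Lemma \ref{lemma:hol}(d), $\theta$ is Borel if $h$ is, and is Baire measurable
if $h$ is $\SA$-measurable. It remains to show that $\theta$ is a linear extension
of $\phi$.

First fix $v,w\in V$, and let $q(x)=[x,v+w]-[x,v]-[x,w]$. We have
$\Lambda q(x)=0$, so $q(x)\in R_0$. Since $r_{v+w}-r_v-r_w=\delta q$, linearity of
$h$ on $R_0$ gives
$$\gamma_{v+w}-\gamma_v-\gamma_w=\delta(h\circ q).$$
By parts (a) and (b) of Lemma \ref{lemma:hol}, $\theta(v+w)=\theta(v)+\theta(w)$.

Now fix $v\in V_0$. All values of $\tau(x)v$ lie in $V_0$, so each $[x,v]$ itself
lies in $R$, and we may define a $\SA$-measurable function $\beta(x)=h([x,v])$.
Since $\tau(x)v$ is normalized, $g([x,v])=0$, and so $\beta(x)=\ell([x,v])$.
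Therefore
$$\gamma_v(x,y)=\ell(r_v(x,y))+g(r_v(x,y))=\delta\beta(x,y)+\phi(v)\,\kappa(x,y).$$
By parts (a), (b) and (c) of Lemma \ref{lemma:hol}, $\theta(v)=\phi(v)$.
\qed\end{pf}

To answer the question of Montalb\'an and Nies, we need only a functional with no
reasonable extension, and Cantor space provides one.

\begin{thm}
\label{thm:main}
In every characteristic there is a Borel field with no algebraically closed Borel
extension, and indeed with no algebraically closed analytic extension.

More precisely, for every countable field $k$ containing a primitive $p$-th root
of unity, there is a Borel field $F\cong k(t_i:i<2^{\aleph_0})$ with a Borel
transcendence basis, such that no analytic extension of $F$ contains $p$-th roots
of all the elements of that basis.
\end{thm}
\begin{pf}
Apply Theorem \ref{thm:transfer} to the compact group $V=\Fp^{\,\omega}$, its
subspace $V_0$ of finitely supported sequences, and $\phi(v)=\sum_nv(n)$. A Baire
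measurable linear functional on $V$ is continuous, by Pettis's theorem, and so
vanishes on all but finitely many of the standard unit vectors. Since $\phi$ takes
the value $1$ on each of them, it has no such extension. This proves the second
statement.

For the first statement in characteristic other than $2$, let $k$ be the prime
field and take $p=2$. In characteristic $2$, take $k=\F_4$ and $p=3$.
\qed\end{pf}

The field $F$ is an algebraic extension of $F_0$, and $F_0$ does have a Borel
algebraic closure. So the existence of a Borel algebraic closure is not inherited
by Borel algebraic extensions, even by those generated by square roots. Nor is it
a property of the isomorphism type, since $F$ and $F_0$ are isomorphic as abstract
fields.

\section{The Classification Problem}
\label{sec:complexity}

One might still hope for a simple criterion telling which Borel fields have Borel
algebraic closures. Here we show that no criterion can be less complex than the
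definition. Results of this kind are known for Borel graph colorings, by work of
Todor\v{c}evi\'c and Vidny\'anszky \cite{TV21}, and for Borel systems of linear
equations, by work of Greb\'{\i}k and Vidny\'anszky \cite{GV25}. We will argue
directly from the following theorem of Adams and Kechris \cite[\S 5]{AK00}. In it,
$\mathr{Tr}$ denotes the Polish space of trees on $\omega\times\omega$.

\begin{thm}[Adams \& Kechris]
\label{thm:AK}
The set of those $T\in\mathrm{Tr}$ for which there is a Borel function
$f:\omega^\omega\to\omega^\omega$ with $(\alpha,f(\alpha))\in[T]$ for every
$\alpha$ is $\Stwo$-complete.
\end{thm}

A \emph{Borel family of fields} is a Borel subset of a product $Z\times Y$ of
standard Borel spaces, with Borel operations making each section $F_z$ a field.

\begin{thm}
\label{thm:complete}
For every Borel family of fields, the set of $z$ such that $F_z$ has a Borel
algebraic closure is $\Stwo$. In every characteristic, there is a family for which
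this set is $\Stwo$-complete, and in which all the fields are abstractly
isomorphic. The same statements hold for algebraically closed Borel extensions.
\end{thm}
\begin{pf}
For the upper bound, we quantify existentially over Borel codes for the extension,
its operations, the embedding, and a function choosing a root of each nonconstant
polynomial. For an algebraic closure, we also include a function assigning to each
element a nonzero polynomial over $F_z$ which it satisfies. Both functions can be
taken Borel by the Lusin--Novikov Theorem. (For the second one, use the minimal
polynomial. A monic polynomial has only finitely many monic factorizations, so
irreducibility is a Borel condition.) The assertion that the codes have the
required properties is $\boldsymbol{\Pi}^1_1$.

For the lower bound, given $T\in\mathrm{Tr}$ and $\alpha\in\omega^\omega$, let
$T_\alpha$ be the tree on $\omega$ consisting of the empty string $\emptyset$, the
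strings $0\cat s$ with $(\alpha\res|s|,s)\in T$, and, for each $j\geq1$, the
constant strings $(j,\ldots,j)$ of length at most $j$. This tree has nodes at every
level, and its paths are exactly the sequences $0\cat y$ with $(\alpha,y)\in[T]$.

Let $V$ be the direct sum, over all $(\alpha,n)\in\omega^\omega\times\omega$, of the
compact groups of all functions $\omega^n\to\Fp$. This is a Borel vector space, and
it does not depend on $T$. For $v=(v_{\alpha,n})\in V$ and $s\in\omega^{<\omega}$,
put
$$v(\alpha,s)=\sum_{n\leq|s|}v_{\alpha,n}(s\res n).$$
Let $V_0^T$ contain those $v$ such that, for each $\alpha$, there is a
$d_\alpha\in\Fp$ with $v(\alpha,s)=d_\alpha$ for all sufficiently long
$s\in T_\alpha$. The value $d_\alpha$ is unique, because $T_\alpha$ has nodes at
every level, and it is zero for all but finitely many $\alpha$. Put
$\phi^T(v)=\sum_\alpha d_\alpha$. Then $V_0^T$ is a subspace and $\phi^T$ is linear,
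and both are Borel jointly in $T$ and $v$. We claim that $\phi^T$ has a Borel linear
extension to $V$ just if some Borel function chooses a path through every
$T_\alpha$.

If $f$ is such a function, then
$\psi(v)=\sum_{\alpha,n}v_{\alpha,n}(f(\alpha)\res n)$ is the required extension.

Conversely, let $\psi$ be a Borel linear extension of $\phi^T$. For a set
$A\subseteq\omega^n$, let $1_{\alpha,A}\in V$ be the indicator function of $A$,
placed in the summand $(\alpha,n)$. Put $w_\alpha(s)=\psi(1_{\alpha,\{s\}})$, which
is a Borel function of $\alpha$. The definition of $\phi^T$ gives
$w_\alpha(\emptyset)=1$, and gives $w_\alpha(s)=0$ whenever $s\notin T_\alpha$.
If $A$ is the set of all immediate successors of $s$ in $\omega^{<\omega}$, then
$1_{\alpha,\{s\}}-1_{\alpha,A}$ lies in the kernel of $\phi^T$. On each summand,
$\psi$ is continuous by Pettis's theorem, so
$$w_\alpha(s)=\psi(1_{\alpha,A})=\sum_{j\in\omega}w_\alpha(s\cat j),$$
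with only finitely many nonzero terms. Thus every node with $w_\alpha(s)\neq0$ has
an immediate successor with the same property. Starting at $\emptyset$ and always
taking the least such successor, we obtain a path through $T_\alpha$ which is a
Borel function of $\alpha$. This proves the claim.

Now let $F_T$ be the field built from $(V,V_0^T,\phi^T)$ in Theorem
\ref{thm:transfer}. In that construction $X$, $F_0$ and $\Lambda$ depend only on
$V$, while $R$ and $c$ are Borel jointly in $T$. So the $F_T$ form a Borel family,
all of whose members are isomorphic to $k(t_i:i<2^{\aleph_0})$. By the claim, $F_T$
has a Borel algebraic closure (equivalently, an algebraically closed Borel
extension) exactly when $T$ lies in the set of Theorem \ref{thm:AK}.
\qed\end{pf}

\section{Uniqueness and Further Questions}
\label{sec:questions}

The classical theorem on algebraic closures asserts uniqueness as well as
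existence. The Borel version of uniqueness also fails. This is the easier of the
two failures, and we record it because the tools are already in place.

\begin{prop}
\label{prop:unique}
In every characteristic, there is a Borel field with two Borel algebraic closures
which are not Borel isomorphic over it.
\end{prop}
\begin{pf}
Take $V=\Fp$, and define $X$, $\Lambda$ and $R_0$ as in the proof of Theorem
\ref{thm:transfer}. On $R_0$ we may regard $\Lambda$ as a Borel linear map into
$\Fp$. Let $F$ be the field given by the zero twist on $R_0$. It has two Borel
embeddings into $\Omega$ over $F_0$, given by $\iota_0(b_r)=m_r$ and
$\iota_1(b_r)=\zeta^{\Lambda r}m_r$.

Suppose that $\chi$ is a Borel automorphism of $\Omega$ with
$\chi\circ\iota_0=\iota_1$. It fixes $F_0$, so
$\chi(a_f^{1/p})=\zeta^{h(f)}a_f^{1/p}$ for some Borel $h:X\to\Fp$. Hence
$\Lambda r=\sum_fr(f)h(f)$ for all $r\in R_0$. Taking
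$r=[\tau(x)]+[\tau(y)]-[\tau(x+y)]$ gives $\kappa=\delta(h\circ\tau)$, contrary to
parts (b) and (c) of Lemma \ref{lemma:hol}.
\qed\end{pf}

All the obstructions in this article come from radicals. We do not know whether a
Borel field can have a Borel extension closed under radicals, and yet have no
algebraically closed Borel extension. An example would presumably require a
non-abelian replacement for the cocycles of Section \ref{sec:category}. Also, our
fields are Borel, but we have not given them topologies making their operations
continuous. Whether every Polish topological field has a Borel algebraic closure is
a question which the present construction leaves open.

\end{document}
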